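# Torsion of twisted Alexander modules by a gradient flow and a rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxim and Wong proved that the twisted Alexander modules of a complex hypersurface in general position at infinity are torsion below the middle dimension. We give a short proof that uses no Lefschetz hyperplane theorem, stratified Morse theory, Milnor fibration, covering spaces or perverse sheaves. The gradient flow of an explicit height function pushes a cycle to infinity, and rotating the cycle once shows that it is torsion. The proof gives an explicit annihilator and needs weaker hypotheses.

## 1. The theorem

Put $N=n+1\ge 2$. Let $V\subset\mathbb{CP}^N$ be a hypersurface, possibly non-reduced and with arbitrary singularities. Let $V_1,\dots,V_r$ be its reduced irreducible components, of degrees $d_1,\dots,d_r$. Put
$$H=\{z_0=0\},\qquad U=\mathbb{CP}^N\setminus(V\cup H)\subset\mathbb C^N .$$
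We assume throughout that $V$ is *in general position at infinity*: $H$ is transverse to every stratum of a Whitney stratification of $V_{\rm red}$.

Let $\gamma$ be the inverse of a meridian of $H$. Up to free homotopy, $\gamma$ is the circle $\theta\mapsto Re^{i\theta}z$, for any unit vector $z$ with $[0:z]\notin V$ and any sufficiently large $R$.

Fix a field $\mathbb F$, a representation $\rho:\pi_1(U)\to GL_\ell(\mathbb F)$ and a homomorphism $\varepsilon:\pi_1(U)\to\mathbb Z$. If $\varepsilon$ takes the value $n_j$ on a meridian of $V_j$, then
$$D:=\varepsilon(\gamma)=n_1d_1+\dots+n_rd_r .$$
Let $\Lambda=\mathbb F[t^{\pm1}]$, and let $\mathcal L$ be the local system with stalk $\Lambda^\ell$ and monodromy $\alpha\mapsto t^{\varepsilon(\alpha)}\rho(\alpha)$. The *twisted Alexander modules* are the $\Lambda$-modules $H_i(U;\mathcal L)$.

**Theorem 1.** *Suppose $D\neq0$, and let $\mu$ be the minimal polynomial of $\rho(\gamma)$.*

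*(a) For $i\le n$, the nonzero element $\mu(t^{-D})\in\Lambda$ annihilates $H_i(U;\mathcal L)$. In particular, these modules are torsion.*

*(b) $H_i(U;\mathcal L)=0$ for $i>n+1$, and $H_{n+1}(U;\mathcal L)$ is free of rank $(-1)^{n+1}\ell\,\chi(U)$.*

This contains the main theorem of Maxim and Wong [MW, Theorem 1.1]. They work with $\mathbb F\subset\mathbb C$, and their standing assumption is that all $n_j>0$ [MW, §4.1], so that $D>0$.

### Earlier proofs

For reduced $V$, trivial $\rho$ and all $n_j=1$, the theorem is due to Maxim [M], with the annihilator $t^D-1$. Dimca and Libgober [DL] gave further proofs of that case. I know of two proofs in the twisted case.

The topological proof [MW, §4.2] follows [DL, §4.1]. Friedl and Maxim [FM] take the same route for Novikov homology. It has three steps.

1. Compare $U$ with its part near infinity by a Zariski–Lefschetz theorem [HL, GM]. In [DL] this is taken from stratified Morse theory.
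2. Isotope $V$ near infinity to a cone.
3. Realize $\varepsilon$ by an auxiliary non-reduced polynomial and take the Milnor fibration of the cone. Identify the twisted modules with the homology of an infinite cyclic cover, identify that cover with the Milnor fibre, and use the finiteness of the fibre.

The sheaf-theoretic proof [MW, §4.5], following [DL, §3], uses perverse sheaves, Artin's vanishing theorem and the local product structure along $H$. In [MW], this second proof is what locates the roots of the twisted Alexander polynomials when $n>1$.

### What is new

We keep step 2, which is where transversality is used, and replace the other two.

* Step 1 becomes a single gradient flow of a proper Morse function on a smooth manifold (Lemma 2). The difficulty in such arguments is to keep the flow away from the singular set $V$. On the manifold $|z|^2+s|h(z)|^2=R^2$, the set $\{h=0\}$ is a union of flow lines of the height $s$, so the other flow lines avoid it automatically. No stratification or estimate near $V$ is needed. The statement of Lemma 2 is of a known Lefschetz type, but I have not seen this proof.
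* Step 3 becomes a few lines of homotopy invariance (Lemma 1). This also gives the annihilator, locates the roots without sheaves, and weakens positivity of the $n_j$ to $D\ne0$.

The index estimate in Lemma 2 is that of Andreotti–Frankel [AF] and Bott [B]. Using a circle action to trivialize monodromy is classical; for related uses see [L, §3] and [DJL, §5].

Section 3 contains the whole proof of Theorem 1. Sections 4 and 5 deduce the results of [MW] on roots, including their local-to-global theorem.

## 2. Standard facts used

**(H) Homotopy invariance.** Let $g_0,g_1:X\to X'$ be homotopic, and let $L$ be a local system on $X'$. Then $g_{0*}=g_{1*}\tau_*$ on $H_*(X;g_0^*L)$, where $\tau:g_0^*L\to g_1^*L$ is transport along the homotopy.

**(S) Sard's theorem and stable manifolds.** A smooth function on a submanifold of Euclidean space becomes Morse after adding a generic linear form. A map from a finite $i$-dimensional simplicial complex to a manifold can be homotoped off any countable union of submanifolds of codimension $>i$. The points that flow down to a nondegenerate critical point form an immersed cell, whose dimension is the number of positive eigenvalues of the Hessian.

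**(T) Thom's first isotopy lemma** [GWPL, I.1.4 and II.5.2], in the following form. Let $q_a$, $a\in\mathbb R$, be a smooth family of maps from a closed manifold $S$ to a Whitney stratified manifold, with $q_0$ transverse to all strata. Then for some $\delta>0$ there is a homeomorphism $(a,z)\mapsto(a,\psi_a z)$ of $(-\delta,\delta)\times S$, with $\psi_0=\mathrm{id}$, such that $q_a(\psi_az)$ and $q_0(z)$ always lie in the same stratum.

(To obtain this form, note that $q_a$ stays transverse for small $a$. The strata therefore pull back to a Whitney stratification of $(-\delta,\delta)\times S$ on which $a$ is a proper stratified submersion.)

**(A) Andreotti–Frankel** [AF; D, (1.6.7)–(1.6.8)]. A smooth affine variety of dimension $N$ has the homotopy type of a finite CW complex of dimension at most $N$.

The earlier proofs also rely on (T) and (A). We use (A) only for part (b).

## 3. Proof of Theorem 1

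**Lemma 1 (rotation).** *Let the circle act on a space $E$, and let $L$ be a local system of $\Lambda$-modules on $E$. Suppose that $p\in\Lambda[x]$ annihilates the monodromy of $L$ around every orbit loop $\theta\mapsto e^{i\theta}\cdot y$, $0\le\theta\le2\pi$. Then $p(1)$ annihilates $H_*(E;L)$.*

*Proof.* The action is a homotopy from $\mathrm{id}_E$ to itself. Transport along it is an automorphism $\tau$ of $L$, and $p(\tau)=0$ by hypothesis. By (H), $\tau_*=1$ on $H_*(E;L)$. Hence $p(1)=p(\tau_*)=0$ on $H_*(E;L)$. ∎

Theorem 1 needs the next lemma only for $Y=\mathbb C^N$. The general case has the same proof and is used in Section 5.

**Lemma 2 (pushing to infinity).** *Let $Y\subset\mathbb C^m$ be a closed complex submanifold of dimension $N$, let $h$ be a holomorphic function on $Y$, and put $Y^\circ=\{h\ne0\}$. For every compact $C\subset Y$ and every local system $L$ on $Y^\circ$, the map*
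$$H_i(Y^\circ\setminus C;L)\longrightarrow H_i(Y^\circ;L)$$
*is onto for $i<N$.*

*Proof.* A given class is carried by a finite $i$-dimensional subcomplex $P$ of a triangulation of $Y^\circ$. Choose $R$ so that $P\cup C\subset\{|z|<R\}$ and $R^2$ is a regular value of $|z|^2$ on $Y$. By (H), it suffices to homotope $P$ within $Y^\circ$ into the sphere $|z|=R$.

*The function.* On $\Omega=Y^\circ\cap\{|z|<R\}$ consider
$$u=\frac{R^2-|z|^2}{|h|^2}.$$
Multiplying $h$ by the exponential of a complex linear form does not change $Y^\circ$, and it adds an arbitrary real linear form to $\log u$. So by (S) we may assume that $u$ is Morse on $\Omega$.

The function $-\log u=\log|h|^2-\log(R^2-|z|^2)$ is strictly plurisubharmonic. Hence the Hessian $Q$ of $u$ at a critical point satisfies
$$Q(v)+Q(\sqrt{-1}\,v)<0\qquad (v\neq0).$$
If $Q$ is positive definite on a real subspace $T$, it follows that $T\cap\sqrt{-1}\,T=0$. So $Q$ has at most $N$ positive eigenvalues.

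*Its graph.* Let
$$\Sigma=\{(z,s)\in Y\times[0,\infty):\ |z|^2+s|h(z)|^2=R^2\}.$$
This set is the union of the graph of $u$ over $Y^\circ\cap\{|z|\le R\}$ and the vertical rays $\{z\}\times[0,\infty)$ with $|z|=R$ and $h(z)=0$. The height $s$ is proper on $\Sigma$, since $|z|\le R$.

At a point of $\Sigma$ where $h=0$ or $s=0$, we have $|z|=R$, and the $z$-differential of the defining equation is $d|z|^2\ne0$. Near every other point, $\Sigma$ is the graph of $u$ over $\Omega$. Thus $\Sigma$ is a smooth manifold with boundary $\{s=0\}$, and the critical points of $s$ are exactly those of $u$ in $\Omega$.

Give $\Sigma$ the metric induced from $\mathbb C^m\times\mathbb R$. Along a vertical ray, $\partial/\partial s$ is tangent to $\Sigma$, so it equals the gradient of $s$. Therefore **each vertical ray is an entire gradient trajectory, and no other trajectory meets it.**

*The flow.* Lift $P$ to the graph over $\Omega$. The points that flow down to critical points form countably many immersed cells of dimension at most $N$. Since $i+N<2N$, by (S) we can move $P$ off these cells within that graph.

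Now flow down. By properness, a trajectory either converges to a critical point or reaches $\{s=0\}$ in finite time. We have excluded the first possibility for points of $P$. The flow is transverse to the boundary, so the arrival time is continuous on $P$. Stop each point on arrival and project to $Y$. This homotopy avoids $\{h=0\}$ and ends in the sphere $|z|=R$. ∎

**Lemma 3 (a circle action at infinity).** *For small $\delta>0$, the space $E=U\cap\{|z|>1/\delta\}$ has a circle action whose orbit loops are all freely homotopic to $\gamma$.*

*Proof.* Let $S\subset\mathbb C^N$ be the unit sphere, and define $q_a:S\to\mathbb{CP}^N$ by $q_a(z)=[a:z]$. For $a>0$, this is the point $z/a$ of $\mathbb C^N$. Stratify $\mathbb{CP}^N$ by the strata of $V$ and the complement of $V$. The Hopf map $q_0$ is a submersion onto $H$, so it is transverse to all strata.

Put $A=\{z\in S:[0:z]\notin V\}$. By (T), the map
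$$(0,\delta)\times A\longrightarrow E,\qquad (a,z)\longmapsto \psi_a(z)/a \tag{1}$$
is a homeomorphism. The circle acts on $A$ by scalar multiplication, and hence acts on $E$.

Fix $z\in A$. For small $a>0$, the loop $e^{i\theta}z/a$ represents $\gamma$, and its $A$-coordinate is $\psi_a^{-1}(e^{i\theta}z)$. Letting $a\to0$ deforms this coordinate, within $A$, to the orbit loop of $z$. Since $(0,\delta)$ is contractible, $\gamma$ is freely homotopic to the orbit loop of $(a',z)$ for every $a'\in(0,\delta)$. ∎

**Proof of Theorem 1.** (a) By Lemma 3, the monodromy of $\mathcal L$ around each orbit loop in $E$ is conjugate to $t^D\rho(\gamma)$. It is therefore annihilated by $p(x)=\mu(t^{-D}x)$. By Lemma 1, $p(1)=\mu(t^{-D})$ annihilates $H_*(E;\mathcal L)$. This element is nonzero because $D\ne0$.

Apply Lemma 2 with $Y=\mathbb C^N$, $h$ an affine equation of $V$, and $C=\{|z|\le1/\delta\}$. It shows that $H_i(U;\mathcal L)$ is a quotient of $H_i(E;\mathcal L)$ for $i\le n$. This proves (a).

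(b) By (A), $H_*(U;\mathcal L)$ is the homology of a complex of finitely generated free $\Lambda$-modules in degrees $0,\dots,N$, with Euler characteristic $\ell\chi(U)$. So it vanishes above degree $N$. In degree $N$ it is a submodule of a free module over a principal ideal domain, hence free. By (a), all other homology modules have rank zero, so its rank is $(-1)^N\ell\chi(U)$. ∎

## 4. Consequences and sharpness

Assume $D\ne0$ and $i\le n$, and let $\Delta_{i,U}$ be the order of $H_i(U;\mathcal L)$.

**Cohomology.** By universal coefficients, the $i$-th cohomological module of [MW] is $\operatorname{Ext}^1_\Lambda(H_{i-1}(U;\mathcal L),\Lambda)$. It too is annihilated by $\mu(t^{-D})$, and its order is $\Delta_{i-1,U}$.

**Roots.** Every root $\lambda\in\overline{\mathbb F}^{\,*}$ of $\Delta_{i,U}$ is a root of $\mu(t^{-D})$. That is, $\lambda^D$ is an eigenvalue of $\rho(\gamma)^{-1}$. This is the location of roots given in [MW, Theorems 1.4 and 4.10].

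**Semisimplicity.** Suppose that $\rho(\gamma)$ is diagonalizable over $\overline{\mathbb F}$ and that $D$ is nonzero in $\mathbb F$. Then $\mu(t^{-D})$ has simple roots, so $H_i(U;\mathcal L)$ is semisimple.

**The hypothesis $D\neq0$ cannot be dropped.** For three concurrent lines in $\mathbb C^2$ we have $U\cong\mathbb C^*\times B$, where $B$ is a sphere with three punctures. Take $\rho$ trivial of rank one and $(n_1,n_2,n_3)=(1,1,-2)$. Then $\varepsilon$ is onto and $\mathcal L$ is pulled back from $B$. Since $\chi(B)=-1$, the module $H_1(B;\mathcal L)$ has rank one. It is a direct summand of $H_1(U;\mathcal L)$, which is therefore not torsion.

## 5. The local-to-global theorem

Lemma 2 also replaces perverse sheaves and Artin vanishing in the proof of [MW, Theorems 1.3 and 4.12]. Nothing in this section is needed for Theorem 1.

Assume, as in [MW], that all $n_j>0$. Let $F_j$ be a reduced homogeneous equation of $V_j$. For $x\in V\setminus H$, let $U_x$ be the intersection of $U$ with a small ball about $x$.

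We first recall why the local polynomials are orders of torsion modules. The polynomial $g=\prod_jF_j(1,z)^{n_j}$ induces $\varepsilon$. By Milnor's fibration theorem [Mi, §§4–5], the corresponding $\mathbb Z$-cover of $U_x$ is homotopy equivalent to the Milnor fibre of $g$ at $x$, and so to a finite complex. Its homology with coefficients in $\rho$ is $H_*(U_x;\mathcal L)$, which is thus finite-dimensional over $\mathbb F$. Let $\Delta_{i,x}$ be the order of $H_i(U_x;\mathcal L)$.

**Theorem 2.** *Fix a component $V_1$, an integer $k\le n$ and $\lambda\in\overline{\mathbb F}^{\,*}$. If $\Delta_{i,x}(\lambda)\ne0$ for all $i\le k$ and all $x\in V_1\setminus H$, then $\Delta_{i,U}(\lambda)\neq0$ for all $i\le k$.*

After the shift of degree between homology and cohomology, [MW, Theorem 4.12] is the case $k=n-1-\sigma$ with $\sigma\ge0$.

*Proof.* We begin with the reduction suggested in the final remark of [MW]. Extend $\mathbb F$ to contain $\lambda$. Put $\mathcal L_\lambda=\mathcal L/(t-\lambda)\mathcal L$, and let $M$ be its $\mathbb F$-dual. The modules $H_i(U;\mathcal L)$ for $i\le k$ are finite-dimensional by Theorem 1. So the long exact sequence of
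$$0\to\mathcal L\xrightarrow{\,t-\lambda\,}\mathcal L\to\mathcal L_\lambda\to0$$
shows that $\Delta_{i,U}(\lambda)\ne0$ for all $i\le k$ if and only if $H_i(U;\mathcal L_\lambda)=0$ for all $i\le k$. By duality over $\mathbb F$, this is equivalent to $H^i(U;M)=0$ for all $i\le k$. The same equivalences hold for each $U_x$.

Compactify $\mathbb C^N$ to a closed ball $X$ with collar $[0,\delta)\times S$, where $(a,z)$ is the point $z/a$ for $a>0$. The inclusion of $\mathbb C^N$ extends to a map $b:X\to\mathbb{CP}^N$ with $b(a,z)=[a:z]$. Let $Z=b^{-1}(V_1)$, a compact set, and let $j:U\to X$ be the inclusion.

We claim that $R^ij_*M$ vanishes on $Z$ for $i\le k$. At $x\in V_1\setminus H$, its stalk is $H^i(U_x;M)=0$. Now take $(0,z)\in Z$. The product structure (1) extends to the closed collar. In its coordinates, the stalks at $(0,z)$ and $(\delta/2,z)$ both equal
$$\varinjlim_{O}H^i\big((0,\delta)\times(O\cap A);M\big),$$
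where $O$ runs over the neighbourhoods of $z$ in $S$. We may take the strata connected, so that $V_1$ is a union of strata. By (T), the second of these points then lies in $V_1\setminus H$. This proves the claim.

The hypercohomology spectral sequence on the compact set $Z$ now gives
$$\varinjlim_{W}H^i(W\cap U;M)=\mathbb H^i(Z;Rj_*M)=0\qquad(i\le k), \tag{2}$$
where $W$ runs over the open neighbourhoods of $Z$ in $X$.

Finally, $Y=\mathbb{CP}^N\setminus V_1$ is a smooth affine variety, and $U=\{h\neq0\}\subset Y$ for the regular function
$$h=(z_0F_2\cdots F_r)^{d_1}\big/F_1^{\,1+d_2+\dots+d_r}.$$
We have $W\cap U=U\setminus C$, where $C=b(X\setminus W)$ is a compact subset of $Y$. By Lemma 2 and duality, $H^i(U;M)\to H^i(W\cap U;M)$ is injective for every $W$ and every $i\le n$. By (2), $H^i(U;M)=0$ for $i\le k$. ∎

## References

[AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959), 713–717.

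[B] R. Bott, *On a theorem of Lefschetz*, Michigan Math. J. 6 (1959), 211–216.

[D] A. Dimca, *Singularities and Topology of Hypersurfaces*, Springer, 1992.

[DJL] M. W. Davis, T. Januszkiewicz, I. J. Leary, *The $\ell^2$-cohomology of hyperplane complements*, arXiv:math/0612404.

[DL] A. Dimca, A. Libgober, *Regular functions transversal at infinity*, Tohoku Math. J. 58 (2006); arXiv:math/0504128.

[FM] S. Friedl, L. Maxim, *Twisted Novikov homology of complex hypersurface complements*, arXiv:1602.04943.

[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[GWPL] C. G. Gibson, K. Wirthmüller, A. A. du Plessis, E. J. N. Looijenga, *Topological Stability of Smooth Mappings*, Lecture Notes in Math. 552, Springer, 1976.

[HL] H. A. Hamm, Lê Dũng Tráng, *Un théorème de Zariski du type de Lefschetz*, Ann. Sci. École Norm. Sup. (4) 6 (1973), 317–355.

[L] A. Libgober, *Homotopy groups of the complements to singular hypersurfaces, II*, Ann. of Math. 139 (1994); arXiv:alg-geom/9203005.

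[M] L. Maxim, *Intersection homology and Alexander modules of hypersurface complements*, Comment. Math. Helv. 81 (2006), 123–155.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton, 1968.

[MW] L. Maxim, K. T. Wong, *Twisted Alexander invariants of complex hypersurface complements*, arXiv:1605.06961. Numbering refers to the May 2016 version.
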